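\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\one{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\begin{document}
\title{Non-linear log-Sobolev inequalities for the Potts semigroup with an arbitrary stationary distribution, and applications to the multislice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Polyanskiy found the optimal non-linear $p$-log-Sobolev inequalities, $p\ge1$, for the random walk on the complete graph. We remove the assumption that the stationary distribution is uniform. For every distribution on a finite set we find the optimal inequality and all of its extremizers. We also prove a sharp bound on entropy by a sum over pairs of points, which determines the $p$-log-Sobolev constant for every real $p\ne0$.

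The same methods give optimal non-linear strong data processing inequalities, prove a conjecture of Formentin and K\"ulske, and give the optimal constant in an exponential Efron--Stein inequality. Finally, we determine the limiting $p$-log-Sobolev constants of multislices with given color proportions. For the Bernoulli--Laplace model, whose one-particle case is the complete graph, this yields the exact asymptotics of the log-Sobolev and modified log-Sobolev constants, uniformly in the number of particles.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Log-Sobolev inequalities.}
Let $\pi$ be a positive probability distribution on $\cX=[k]$, $k\ge2$. By the \emph{Potts semigroup} of $\pi$ we mean $T_t=P_{e^{-t}}$, where
$$P_\lambda f=\lambda f+(1-\lambda)\bE_\pi f .$$
Its Dirichlet form is $\Cov_\pi$. For $p\notin\{0,1\}$ put
$$m_p(a,b)=\big|(a^{1/p}-b^{1/p})(a^{1-1/p}-b^{1-1/p})\big|,$$
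and put $m_1(a,b)=(a-b)\log(a/b)$. For $f\ge0$ (strictly positive if $p<1$) define
$$\cE_p(f)=\frac12\sum_{x,y}\pi(x)\pi(y)\,m_p(f(x),f(y)),\qquad
\Ent(f)=\bE_\pi\Big[f\log\frac f{\bE_\pi f}\Big].$$
Thus $\cE_p(f)=|\Cov_\pi(f^{1/p},f^{1-1/p})|$ and $\cE_1(f)=\Cov_\pi(f,\log f)$. The $p$-log-Sobolev constant is $\alpha_p(\pi)=\inf_f\cE_p(f)/\Ent(f)$. The range $p>1$ governs hypercontractivity, and $p<1$ governs reverse hypercontractivity \cite{MOS13}. A non-linear $p$-log-Sobolev inequality ($p$-NLSI) \cite{PS19} bounds $\cE_p(f)$ from below by a function of $\Ent(f)$, for $\bE_\pi f=1$.

\textbf{Potts semigroup.}
For uniform $\pi$, Gu and Polyanskiy \cite{GP23} found the optimal $p$-NLSI for every $p\ge1$. (Their Dirichlet form is $k/(k-1)$ times ours.) Later work on these inequalities includes a sharp affine bound for the Potts channel \cite{Vol26} and quantum tensorization for $p=2$ \cite{Fan26}. Both concern the uniform case.

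For general $\pi$, the results we know concern linear inequalities. The constant $\alpha_2$ is due to Diaconis and Saloff-Coste \cite{DSC96}, and $\alpha_1$ to M\"uller-Hermes, Stilck Fran\c ca and Wolf \cite{MFW16}. Wolff \cite{Wol07} reduced the hypercontractivity constants, whose infinitesimal versions are the $\alpha_p$ with $p>1$, to two-point spaces.

We obtain the full non-linear inequality. Let $\theta=\min_x\pi(x)$. A \emph{spike} is a function
$$g_s=1-s+\frac s\theta\one_{\{x_*\}},\qquad s\in[0,1],\quad \pi(x_*)=\theta .$$
Its entropy
$$\psi(s)=(\theta+(1-\theta)s)\log\Big(1-s+\frac s\theta\Big)+(1-\theta)(1-s)\log(1-s)$$
increases from $0$ to $\log(1/\theta)$. So it takes every value that the entropy of a function of mean one can take. Define $b_p$ on $[0,\log(1/\theta)]$ by
$$b_p(\psi(s))=\cE_p(g_s)=\theta(1-\theta)\,m_p\Big(1-s+\frac s\theta,\,1-s\Big).$$

\begin{thm}[$p$-NLSI for arbitrary $\pi$]\label{thm:nlsi}
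For every $\pi$, every $p\ge1$ and every $f\ge0$ with $\bE_\pi f=1$,
$$\cE_p(f)\ge b_p(\Ent(f)).$$
Equality holds if and only if $f$ is a spike.
\end{thm}

The case of uniform $\pi$ is the main theorem of \cite{GP23}, proved there with Lagrange multipliers. Our proof uses a single sign change.

The restriction $p\ge1$ is necessary: for each $p<1$, $p\neq0$, the statement fails for uniform $\pi$ and large even $k$ (Proposition~\ref{prop:small}). We do not determine the optimal non-linear inequality in that range. The linear constant, however, follows for all $p$ from a second inequality. For a function $\Phi$ and $0<\vartheta<1$, let
$$K^\Phi_\vartheta(a,b)=\frac{\vartheta\Phi(a)+(1-\vartheta)\Phi(b)-\Phi(\vartheta a+(1-\vartheta)b)}{\vartheta(1-\vartheta)} .$$
We write $K_\vartheta$ when $\Phi(x)=x\log x$.

\begin{thm}[Pairwise entropy inequality]\label{thm:pair}
Let $\Phi$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\Phi''$ non-increasing. For $0<\vartheta\le\theta$ and $f\ge0$,
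\begin{equation}\label{eq:pair}
\bE_\pi\Phi(f)-\Phi(\bE_\pi f)\le\sum_{x,y:\,f(x)>f(y)}\pi(x)\pi(y)\,K^\Phi_\vartheta(f(x),f(y)).
\end{equation}
For $\vartheta=\theta$ every spike gives equality. Consequently, for every real $p\ne0$,
\begin{equation}\label{eq:alpha}
\alpha_p(\pi)=\gamma_p(\theta):=\inf_{z>1}\frac{m_p(z,1)}{K_\theta(z,1)} .
\end{equation}
\end{thm}

\textbf{Strong data processing inequalities.}
The operator $P_\lambda$ is a Markov kernel for $-\frac\theta{1-\theta}\le\lambda\le1$. Extend the formulas for $g_s$ and $\psi(s)$ to $s\ge-\frac\theta{1-\theta}$, so that $P_\lambda g_s=g_{\lambda s}$.

\begin{thm}[Non-linear SDPIs]\label{thm:sdpi}
Let $-\frac\theta{1-\theta}\le\lambda\le1$, and let $f\ge0$ have mean one. In each case below, $s\in[0,1]$ is defined by the stated equation.
\begin{enumerate}
\item[(a)] If $\Ent(f)=\psi(s)$, then $\Ent(P_\lambda f)\le\psi(\lambda s)$.
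\item[(b)] If $\lambda\ge0$, $1<p\le2$, $p\le q<\infty$ and $\|f\|_p=\|g_s\|_p$, then $\|P_\lambda f\|_q\le\|g_{\lambda s}\|_q$.
\item[(c)] If $f>0$ and $\cE_1(f)=\cE_1(g_s)$, then $\cE_1(P_\lambda f)\le\cE_1(g_{\lambda s})$.
\end{enumerate}
\end{thm}

For uniform $\pi$, part (a) is in \cite{GP23}. Since $\cE_1(f)$ is the symmetrized KL divergence between $f\pi$ and $\pi$, part (c) says that the contraction coefficient of this divergence can be computed on spikes. For uniform $\pi$ this is the conjecture of Formentin and K\"ulske \cite{FK09} recorded in \cite{GP23}.

\textbf{Applications.}
Non-uniform Potts semigroups arise as projections of chains with uniform stationary distributions. Let $\kappa=(\kappa_1,\dots,\kappa_k)$ be positive integers with sum $n$. The \emph{multislice} $\Omega_\kappa$ consists of the words $\omega\in[k]^n$ in which each color $x$ occurs $\kappa_x$ times. Let $\mu$ be uniform on $\Omega_\kappa$, and let $\omega^{ij}$ be $\omega$ with sites $i$ and $j$ exchanged. Set
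$$\cE^\kappa_p(f)=\frac1{2n}\sum_{i<j}\bE_\mu\, m_p\big(f(\omega),f(\omega^{ij})\big),\qquad
\alpha_p[\kappa]=\inf_f\frac{\cE_p^\kappa(f)}{\Ent_\mu(f)} .$$
The spectral gap is $1$ in this normalization. Functions of one site give the Potts semigroup of $\kappa/n$, so $\alpha_p[\kappa]\le\alpha_p(\kappa/n)$. The case $\kappa=(\ell,n-\ell)$ is the Bernoulli--Laplace model, and $\ell=1$ is the complete graph.

These constants were known up to constant factors. Lee and Yau \cite{LY98} found the order of $\alpha_2[\ell,n-\ell]$, and the entropy factorization of Bristiel and Caputo \cite{BC24} determines it within a factor $\log2$. Salez \cite{Sal21} proved, with an absolute constant $c>0$, that
\begin{equation}\label{eq:salez}
\alpha_2[\kappa]\ge\frac c{\log(n/\min_x\kappa_x)} .
\end{equation}
For $p=1$ it is known that $1\le\alpha_1[\ell,n-\ell]\le2$; see \cite{EMT15} and the earlier papers \cite{GQ03,Goe04,BT06}.

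For distributions $P,Q$ on $[k]$ let $d_p(P,Q)=\frac12\sum_{x,y}m_p(P_xQ_y,P_yQ_x)$. Define
$$\beta_p(\pi)=\inf\frac{\bE\,d_p(P,P')}{2\,\bE\,D(P\|\pi)},$$
where $P$ ranges over non-constant random distributions with $\bE P=\pi$, and $P'$ is an independent copy of $P$.

\begin{thm}[Multislices]\label{thm:multi}
Fix $p\ge1$ and $\pi$. If $n\to\infty$ and $\kappa/n\to\pi$, then $\alpha_p[\kappa]\to\beta_p(\pi)$. Moreover, $\beta_1(\pi)=\gamma_1(\theta)$.
\end{thm}

\begin{thm}[Bernoulli--Laplace model]\label{thm:BL}
As $n\to\infty$, uniformly in $1\le\ell\le n/2$,
$$\alpha_1[\ell,n-\ell]=\gamma_1(\ell/n)+o(1),\qquad
\alpha_2[\ell,n-\ell]=(1+o(1))\,\frac{\ell(n-\ell)}{n\log\binom n\ell}.$$
\end{thm}

Thus functions of one site are asymptotically extremal for $p=1$, and point masses are asymptotically extremal for $p=2$. On the middle slice the two limits are $2$ and $1/(4\log2)$.

\textbf{Organization.}
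Section~\ref{sec:potts} proves Theorems~\ref{thm:nlsi}--\ref{thm:sdpi} and gives a version for density matrices. Section~\ref{sec:prod} treats product spaces and concentration. Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}, and Section~\ref{sec:BL} proves Theorem~\ref{thm:BL}.

\section{Non-linear $p$-log-Sobolev inequalities for arbitrary $\pi$}\label{sec:potts}

\subsection{Comparison with a spike}

The following proposition is in the spirit of the cut criterion of Karlin and Novikoff \cite{KN63}. Related comparisons for uniform $\pi$ appear in \cite{HT01}.

\begin{prop}\label{prop:cross}
Let $f\ge0$ have mean one, let $g$ be a spike, and let $I$ be the smallest interval containing their values. Let $\Phi,\Psi$ be continuous on $I$ and $C^2$ in its interior, with $\Phi''>0$ and $\Psi''/\Phi''$ non-decreasing. If $\bE_\pi\Phi(f)=\bE_\pi\Phi(g)$, then
$$\bE_\pi\Psi(f)\le\bE_\pi\Psi(g).$$
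If $\Psi''/\Phi''$ is strictly increasing, equality forces $f$ to be a spike.
\end{prop}

\begin{proof}
Put $\Delta(t)=\bE_\pi(f-t)_+-\bE_\pi(g-t)_+$. If $\Delta\equiv0$, then $f$ and $g$ have the same law, so $f$ is a spike and equality holds. Assume $\Delta\not\equiv0$. Since the means agree, Taylor's formula at $1$ gives
$$\bE_\pi\Phi(f)-\bE_\pi\Phi(g)=\int_I\Phi''\Delta,$$
and likewise for $\Psi$. The integrals converge absolutely, because the second derivatives have constant sign near each endpoint of $I$. The left side is zero, so $\Delta$ takes both signs.

Let $a\le1\le b$ be the values of $g$, and let $M=\max f\ge1$. For $t\le a$ we have $\Delta(t)=\bE_\pi(t-f)_+\ge0$. For $t\ge a$,
$$\Delta(t)=\bE_\pi(f-t)_+-\theta(b-t)_+\ge\theta(M-t)_+-\theta(b-t)_+ .$$
As $\Delta$ is negative somewhere, $M<b$. On $[a,M)$ the right derivative of $\Delta$ is $\theta-\pi(f>t)$. This is non-positive, because $\{f>t\}$ is non-empty. On $[M,\infty)$ we have $\Delta\le0$.

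Hence there is an interior point $t_0$ of $I$ with $\Delta\ge0$ to its left and $\Delta\le0$ to its right. With $R=\Psi''/\Phi''$,
$$\bE_\pi\Psi(f)-\bE_\pi\Psi(g)=\int_I(R(t)-R(t_0))\,\Phi''(t)\Delta(t)\,dt\le0 .$$
The inequality is strict if $R$ is strictly increasing.
\end{proof}

\subsection{The non-linear inequality for $p\ge1$}

\begin{proof}[Proof of Theorem~\ref{thm:nlsi}]
Choose $s$ with $\psi(s)=\Ent(f)$, and take $\Phi(x)=x\log x$. For $\Psi(x)=x^r$ with $0<r<1$, the ratio $\Psi''/\Phi''=-r(1-r)x^{r-1}$ is strictly increasing. Therefore
\begin{equation}\label{eq:moment}
\bE_\pi f^r\le\bE_\pi g_s^r,
\end{equation}
strictly unless $f$ is a spike. For $p>1$ the theorem follows from
$$\cE_p(f)=1-\bE_\pi f^{1/p}\,\bE_\pi f^{1-1/p}.$$

For $p=1$ we have $\cE_1(f)=\Ent(f)-\bE_\pi\log f$. If $s=1$, then $f$ is a spike, since $\Ent(f)\le\log\max f\le\log(1/\theta)$. If $s<1$ and $f$ has a zero, then $\cE_1(f)=\infty>\cE_1(g_s)$. In the remaining case, apply Proposition~\ref{prop:cross} with $\Psi=\log$, for which $\Psi''/\Phi''=-1/x$.
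\end{proof}

\subsection{Non-linear SDPIs}

\begin{proof}[Proof of Theorem~\ref{thm:sdpi}]
The case $\lambda=0$ is trivial. Otherwise write $y=\lambda x+1-\lambda$, and apply Proposition~\ref{prop:cross} with $\Psi(x)=\Phi(y)$. For each strictly convex $\Phi$ below, $s\mapsto\bE_\pi\Phi(g_s)$ is continuous and strictly increasing. Also $\bE_\pi\Phi(g_0)\le\bE_\pi\Phi(f)\le\bE_\pi\Phi(g_1)$, because $0\le f\le1/\theta$. So $s$ is well defined, and it remains to check that $\Psi''/\Phi''$ is non-decreasing.

(a) For $\Phi(x)=x\log x$ the ratio is $\lambda^2x/y$, with derivative $\lambda^2(1-\lambda)/y^2\ge0$.

(b) Here take $\Phi(x)=x^p$ and $\Psi(x)=y^q$. The ratio is a positive multiple of $x^{2-p}y^{q-2}$. Its logarithmic derivative, multiplied by $x$, is
$$(2-p)\Big(1-\frac{\lambda x}y\Big)+(q-p)\frac{\lambda x}y\ge0 .$$

(c) For $\Phi(x)=(x-1)\log x$ we have $\Phi''(x)=(1+x)/x^2$. Thus $-(\log\Phi'')'=1/w$, where
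$$w(x)=\frac{x(x+1)}{x+2}=x-1+\frac2{x+2}.$$
The logarithmic derivative of the ratio is $1/w(x)-\lambda/w(y)$. It has the sign of
\[
w(y)-\lambda w(x)=\frac{2\big[(1-\lambda^2)x+(1-\lambda)(2-\lambda)\big]}{(x+2)(y+2)}\ge0 .\qedhere
\]
\end{proof}

\subsection{The linear inequality for all $p$}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By continuity we may assume $f>0$. Both sides of \eqref{eq:pair} are linear in $\Phi$, and they agree for polynomials of degree at most two. On $[\min f,\max f]$, the function $\Phi$ is such a polynomial plus $\frac12\int(t-x)_+^2\,d(-\Phi'')(t)$, the integral being over that interval. It therefore suffices to treat $\Phi(x)=(t-x)_+^2$ with $\min f<t<\max f$.

Put $S=\{f>t\}$, $u=(f-t)_+$, $v=(t-f)_+$, $A=\bE_\pi u$ and $B=\bE_\pi v$. The left side of \eqref{eq:pair} is
$$\bE_\pi v^2-(B-A)_+^2 .$$
On the right side, pairs inside $S$ contribute $0$, and pairs inside $S^c$ contribute $\pi(S^c)\bE_\pi v^2-B^2$. For $x\in S$, $y\notin S$ and any $c\in[0,1]$,
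\begin{align*}
K_\vartheta^\Phi(f(x),f(y))
&=\frac{(1-\vartheta)v(y)^2-\big((1-\vartheta)v(y)-\vartheta u(x)\big)_+^2}{\vartheta(1-\vartheta)}\\
&\ge\frac{(1-\vartheta)v(y)^2-\big((1-\vartheta)v(y)-c\vartheta u(x)\big)^2}{\vartheta(1-\vartheta)}\\
&=v(y)^2+2c\,u(x)v(y)-\frac{c^2\vartheta}{1-\vartheta}u(x)^2 .
\end{align*}
Now $\pi(S^c)\le1-\vartheta$ and $\vartheta\,\bE_\pi u^2\le\sum_x\pi(x)^2u(x)^2\le A^2$. So these pairs contribute at least $\pi(S)\bE_\pi v^2+2cAB-c^2A^2$. In total, the right side is at least $\bE_\pi v^2-(B-cA)^2$. Taking $c=\min(1,B/A)$ proves \eqref{eq:pair}.

Equality for spikes is the definition of $K^\Phi_\theta$. Both $K_\theta$ and $m_p$ are homogeneous of degree one, so $\gamma_p(\theta)K_\theta(a,b)\le m_p(a,b)$ for $a>b$. Then \eqref{eq:pair} gives $\alpha_p(\pi)\ge\gamma_p(\theta)$, and spikes give the reverse inequality.
\end{proof}

\subsection{Behavior for $\theta\to0$}

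For uniform $\pi$, part (a) below confirms the asymptotics suggested by numerical computation in \cite{GP23}.

\begin{prop}\label{prop:small}
\begin{enumerate}
\item[(a)] As $\theta\to0$, $\gamma_p(\theta)\log(1/\theta)\to1$ for each $p>1$, and $\gamma_1(\theta)\to1$.
\item[(b)] For each $p<1$, $p\ne0$, the inequality of Theorem~\ref{thm:nlsi} fails when $\pi$ is uniform and $k$ is large and even.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\Ent(f)\le\bE_\pi[f\log(f/b)-f+b]$ for $b>0$, and $\Ent(1+f)\le\Ent(f)$. These give
\begin{equation}\label{eq:Kbounds}
K_\theta(a,b)\le\frac{a\log(a/b)-a+b}{1-\theta},\qquad
K_\theta(z,1)\le\frac{(z-1)\log(1/\theta)}{1-\theta}\quad(z>1).
\end{equation}
For $p>1$ we have $m_p(z,1)/(z-1)\to1$ as $z\to\infty$. Use the second bound for large $z$ and the first for bounded $z$. For every $\epsilon>0$ and $\theta\le1/2$ this yields
\begin{equation}\label{eq:gamma}
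1/\gamma_p(\theta)\le(1+\epsilon)\log(1/\theta)+O_{p,\epsilon}(1).
\end{equation}
Letting $z\to\infty$ in \eqref{eq:alpha} gives $\gamma_p(\theta)\le1/\log(1/\theta)$.

For $p=1$, Jensen's inequality gives $\cE_1\ge\Ent$, so $\gamma_1\ge1$. In \eqref{eq:alpha}, let $\theta\to0$ with $z$ fixed, and then let $z\to\infty$. Since $K_\theta(z,1)\to z\log z-z+1$, we get $\limsup\gamma_1(\theta)\le1$.

(b) Let $f$ take the values $1/2$ and $3/2$ equally often. Neither $\cE_p(f)$ nor $c=\Ent(f)>0$ depends on $k$. Since $\psi(s)\le s\log k$, the spike with entropy $c$ has $s\ge c/\log k$. With $r=\max(1/p,1-1/p)>1$,
\[
\cE_p(g_s)=\bE_\pi g_s^r\,\bE_\pi g_s^{1-r}-1\ge s^rk^{r-1}-1\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{Density matrices}

Let $\check b_p$ be the convex envelope of $b_p$. It is non-negative and vanishes at $0$, so it is non-decreasing.

\begin{coro}
Let $\rho,\sigma$ be positive definite density matrices, and let $\theta$ be the least eigenvalue of $\sigma$. Then $D(\rho\|\sigma)+D(\sigma\|\rho)\ge\check b_1(D(\rho\|\sigma))$, and for $p>1$ and $r=1/p$,
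$$1-\tr(\rho^r\sigma^{1-r})\,\tr(\rho^{1-r}\sigma^r)\ge\check b_p(D(\rho\|\sigma)).$$
\end{coro}

Up to normalization, the left sides are the $p$-Dirichlet forms of the depolarizing semigroup with fixed point $\sigma$. Its $p$-log-Sobolev constant is therefore $\gamma_p(\theta)$ for every $p\ge1$. The constants for $p=1,2$ are due to \cite{MFW16,BDR20}, as is the idea of reducing to commuting matrices.

\begin{proof}
Let $\pi$ be the spectrum of $\sigma$. The squared overlaps of the two eigenbases form a doubly stochastic matrix, hence an average of permutation matrices. So there is a random function $f$ with $\bE_\pi f=1$ such that $D(\rho\|\sigma)$, $D(\sigma\|\rho)$ and $\tr\rho^e\sigma^{1-e}$ are the averages of $\Ent(f)$, $-\bE_\pi\log f$ and $\bE_\pi f^e$, for all $e$. The case $p=1$ follows from Theorem~\ref{thm:nlsi} and Jensen's inequality.

For $p>1$, let $\psi(s)=\Ent(f)$ and $G_r(s)=\bE_\pi g_s^r$. Both $G_r$ and $G_{1-r}$ are non-increasing in $s$. By \eqref{eq:moment} and Chebyshev's association inequality, the product of the traces is at most
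\[
\bE G_r(s)\,\bE G_{1-r}(s)\le\bE[G_r(s)G_{1-r}(s)]=1-\bE\,b_p(\psi(s))\le1-\check b_p(D(\rho\|\sigma)).\qedhere
\]
\end{proof}

\section{Product spaces}\label{sec:prod}

Let $\Ent^{(i)}$ and $\cE_p^{(i)}$ act on the $i$-th coordinate. For a product measure, $\Ent(f)\le\sum_i\bE\Ent^{(i)}(f)$. Apply Theorem~\ref{thm:nlsi} on each fiber and use Jensen's inequality, as in \cite{PS19}. For $f\ge0$ of mean one on $(\cX^n,\pi^{\otimes n})$ this gives
$$\sum_i\bE\,\cE_p^{(i)}(f)\ge n\,\check b_p\big(\Ent(f)/n\big).$$

Theorem~\ref{thm:pair} also has a consequence with no lower bound on the atoms. Boucheron, Lugosi and Massart \cite{BLM03} proved the following bound with $4v$ in place of $2v$.

\begin{coro}
Let $Z$ be a bounded function of independent random variables $X_1,\dots,X_n$. Let $Z_i'$ be obtained by replacing $X_i$ with an independent copy. If $\sum_i\bE[(Z-Z_i')_+^2\mid X_1,\dots,X_n]\le v$ almost surely, then
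$$\bP(Z-\bE Z\ge t)\le e^{-t^2/(2v)}\qquad(t\ge0).$$
The constant $2$ is optimal.
\end{coro}

\begin{proof}
For $a>b>0$ we have $\lim_{\vartheta\to0}K_\vartheta(a,b)=a\log(a/b)-a+b\le\frac a2\log^2(a/b)$. By Theorem~\ref{thm:pair},
$$\Ent(e^Y)\le\tfrac12\,\bE\big[e^Y(Y-Y')_+^2\big]$$
for every finitely valued $Y$ with independent copy $Y'$. Uniform approximation extends this to bounded $Y$. Subadditivity then gives $\Ent(e^{\lambda Z})\le\frac12\lambda^2v\,\bE e^{\lambda Z}$ for $\lambda>0$. Equivalently, $\lambda^{-1}\log\bE e^{\lambda Z}$ has derivative at most $v/2$. Integrate and apply the Chernoff bound.

A sum of $n$ independent Bernoulli$(1-\epsilon)$ variables satisfies the hypothesis with $v=n\epsilon$, and has variance $(1-\epsilon)v$. Optimality follows from the central limit theorem.
\end{proof}

\section{Log-Sobolev constants of the multislice}\label{sec:multi}

Fix $p\ge1$, and write $m=m_p$, $d=d_p$ and $\beta=\beta_p(\pi)$. The function $m$ is symmetric, convex, lower semicontinuous and homogeneous of degree one on $[0,\infty)^2$, with $m(0,0)=0$.

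We use two preliminary facts. First, $m\ge c_pm_2$ for some $c_p>0$. By \eqref{eq:salez}, the quantity $\tau(\kappa)=1/\alpha_p[\kappa]$ is therefore bounded when $\kappa/n$ stays in a small fixed neighborhood of $\pi$. Second, $\alpha_p(\pi)$ is continuous in $\pi$. Indeed, changing all masses by factors $1+o(1)$ changes both $\cE_p(f)$ and $\Ent(f)=\inf_{b>0}\bE_\pi[f\log(f/b)-f+b]$ by factors $1+o(1)$.

\subsection{The mean-field constant}

\begin{lemma}\label{lem:beta}
We have $\beta\le\alpha_p(\pi)$, with equality for $p=1$. If $n\to\infty$ and $\kappa/n\to\pi$, then $\limsup\alpha_p[\kappa]\le\beta$. In particular, $\beta>0$.
\end{lemma}

\begin{proof}
The function $d$ is convex in each argument. So $\bE d(P,P')$ does not increase when $P$ is replaced by its conditional expectation on a finite partition, or by $(1-\epsilon)P+\epsilon\pi$. Since $D(\cdot\|\pi)$ is continuous, we may restrict the definition of $\beta$ to $P$ taking finitely many values, all with positive entries.

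Fix a positive distribution $Q\ne\pi$. Let $P=Q$ with probability $\epsilon$, and $P=(\pi-\epsilon Q)/(1-\epsilon)$ otherwise. As $\epsilon\to0$, the ratio defining $\beta$ tends to $d(Q,\pi)/D(Q\|\pi)=\cE_p(Q/\pi)/\Ent(Q/\pi)$. Thus $\beta\le\alpha_p(\pi)$.

For $p=1$ we have $d(P,Q)=\sum_x(P_x-Q_x)\log(P_x/Q_x)$. Independence and $\bE P=\pi$ give
$$\tfrac12\bE d(P,P')=\bE\sum_x(P_x-\pi_x)\log\frac{P_x}{\pi_x}=\bE\,\cE_1(P/\pi)\ge\alpha_1(\pi)\,\bE D(P\|\pi).$$

Now let $P$ take positive values $P^t$ with probabilities $w_t>0$. Divide the sites into groups of sizes $w_tn+O(1)$. Let $Q$ be the product measure with law $P^t$ at each site of group $t$. Put $\nu=Q(\cdot\mid\Omega_\kappa)$ and $f=\nu/\mu$, and let $N_{tx}$ count the sites of group $t$ with color $x$.

Since all $w_tP^t_x$ are positive, some table of counts with $N_{tx}=nw_tP^t_x+o(n)$ has color totals $\kappa$. Stirling's formula then gives $Q(\Omega_\kappa)=e^{-o(n)}$. By Hoeffding's inequality, $N_{tx}/n\to w_tP^t_x$ in $\nu$-probability. Consequently
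\begin{align*}
\Ent_\mu(f)&=\log|\Omega_\kappa|+\bE_\nu\sum_{t,x}N_{tx}\log P^t_x+o(n)=n\,\bE D(P\|\pi)+o(n),\\
\cE_p^\kappa(f)&=\frac1{4n}\sum_{t,t',x,y}\bE_\nu[N_{tx}N_{t'y}]\;m\Big(1,\frac{P^t_yP^{t'}_x}{P^t_xP^{t'}_y}\Big)=\frac n2\,\bE d(P,P')+o(n).
\end{align*}
This proves $\limsup\alpha_p[\kappa]\le\beta$. As $\tau$ is bounded, $\beta>0$.
\end{proof}

\subsection{Entropy of the marginals}

For a probability measure $\nu=f\mu$ on $\Omega_\kappa$, let $\nu_i$ be the law of $\omega_i$. Put
$$\bar\pi=\kappa/n,\qquad \mathcal D(f)=\sum_{i=1}^nD(\nu_i\|\bar\pi).$$
Let $C(\kappa)$ be the best constant in $\mathcal D(f)\le C(\kappa)\,\cE^\kappa_p(f)$.

\begin{prop}\label{prop:marg}
If $n\to\infty$ and $\kappa/n\to\pi$, then $\limsup C(\kappa)\le1/\beta$.
\end{prop}

\begin{proof}
Suppose not. Along a subsequence there are then functions $f$ for which $\cE^\kappa_p(f)/\mathcal D$ has a limit smaller than $\beta$, where $\mathcal D=\mathcal D(f)>0$. Since $\mathcal D=O(n)$, we may also assume $\mathcal D/n\to\delta$.

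\textbf{Case 1: $\delta>0$.}
We use the pinning argument of \cite{Mon08,RT12}. Order the sites uniformly at random as $i_1,i_2,\dots$, and let $H_t$ be the average of $H_\nu(\omega_{i_{t+1}}\mid\omega_{i_1},\dots,\omega_{i_t})$. Then $0\le H_t\le\log k$, and $H_t-H_{t+1}$ is the average conditional mutual information of the next two sites. So there is a set $S$ with $|S|\le\sqrt n$ such that the average of $I(\omega_i;\omega_j\mid\omega_S)$ over distinct $i,j\notin S$ is $O(n^{-1/2})$.

Let $P_i$ and $P_{ij}$ be the conditional laws of $\omega_i$ and $(\omega_i,\omega_j)$ given $\omega_S$. For a distribution $J$ on $[k]^2$, put $M(J)=\frac12\sum_{x,y}m(J_{xy},J_{yx})$, so that $M(P\otimes Q)=d(P,Q)$. Convexity and homogeneity of $m$ give
$$\cE_p^\kappa(f)\ge\frac1n\sum_{i<j,\ i,j\notin S}\bE_\nu M(P_{ij}).$$
Choose non-negative Lipschitz functions $M_L$ increasing to $M$. The random measure $\Lambda_n=\frac1n\sum_i\delta_{P_i}$ has barycenter $\bar\pi$. Pinsker's inequality and convexity of relative entropy give, respectively,
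\begin{align*}
\frac{\cE_p^\kappa(f)}n&\ge\frac12\,\bE\iint M_L(P\otimes Q)\,\Lambda_n(dP)\Lambda_n(dQ)-o(1),\\
\frac{\mathcal D}n&\le\bE\int D(P\|\bar\pi)\,\Lambda_n(dP).
\end{align*}
Along a further subsequence, $\Lambda_n$ converges in law to a random measure $\Lambda$ with barycenter $\pi$. Let $n\to\infty$ and then $L\to\infty$. By the definition of $\beta$,
$$\lim\frac{\cE_p^\kappa(f)}n\ge\frac12\,\bE\iint d(P,Q)\,\Lambda(dP)\Lambda(dQ)\ge\beta\,\bE\int D(P\|\pi)\,\Lambda(dP)\ge\beta\delta .$$
This is a contradiction.

\textbf{Case 2: $\delta=0$.}
Here $\cE_p^\kappa(f)=o(n)$, so $\Ent_\mu(f)=o(n)$ because $\tau$ is bounded. By Stirling's formula,
\begin{equation}\label{eq:smallent}
D(\nu\|\bar\pi^{\otimes n})=\Ent_\mu(f)+O(\log n)=o(n).
\end{equation}

Let $u(z)=\partial_1m(1,z)$. The tangent plane to $m$ at $(1,z)$ gives
\begin{equation}\label{eq:tangent}
m(a,b)\ge a\,u(z)+b\,u(1/z).
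\end{equation}
For $p>1$ and $r=1/p$ we have $u(z)=1-rz^{1-r}-(1-r)z^r$. For $p=1$ we have $u(z)=1-z-\log z$. In both cases $u(1)=0$ and
\begin{equation}\label{eq:split}
u(zz')=u(z)+u(z')-\sum_{(c,e)}c\,(z^e-1)(z'^e-1).
\end{equation}
For $p>1$ the sum has the two terms $(c,e)=(r,1-r),(1-r,r)$. For $p=1$ it has the single term $(1,1)$.

Fix $\epsilon\in(0,1)$. Put $f_i=\nu_i/\bar\pi$, $\tilde f_i=(1-\epsilon)f_i+\epsilon$ and $z_i(x,y)=\tilde f_i(y)/\tilde f_i(x)$. For the exchange of sites $i$ and $j$, use \eqref{eq:tangent} with $z=z_i(\omega_i,\omega_j)z_j(\omega_j,\omega_i)$. This value is inverted by $\omega\mapsto\omega^{ij}$, so $\cE_p^\kappa(f)\ge\frac1{2n}\sum_{i,j}\bE_\nu u(z)$. Every word has color proportions $\bar\pi$, so \eqref{eq:split} turns this into
\begin{equation}\label{eq:mainrem}
\cE_p^\kappa(f)\ge\sum_iL_i(f_i)-\frac1{2n}\sum_{(c,e)}c\sum_{x,y}\bE_\nu\big[U^e_{xy}U^e_{yx}\big],
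\end{equation}
where
$$L_i(g)=\sum_{x,y}\bar\pi_x\bar\pi_y\,g(x)\,u(z_i(x,y)),\qquad
U^e_{xy}=\sum_i\one\{\omega_i=x\}\big(z_i(x,y)^e-1\big).$$

The linear functional $L_i$ is the derivative at $\tilde f_i$ of the Potts form $\cE_p$ of $\bar\pi$. By convexity and homogeneity, $L_i(\tilde f_i)=\cE_p(\tilde f_i)$ and $L_i(1)\le\cE_p(1)=0$. Hence
$$L_i(f_i)\ge\cE_p(\tilde f_i)\ge\alpha_p(\bar\pi)\Ent_{\bar\pi}(\tilde f_i)\ge(1-\eta_\epsilon)\,\alpha_p(\bar\pi)\,D(\nu_i\|\bar\pi).$$
Here $\eta_\epsilon\to0$ as $\epsilon\to0$, uniformly in $n$ and $i$. This holds because the $f_i$ are uniformly bounded and $(t\log t-t+1)/(t-1)^2$ is continuous and positive on $[0,\infty)$.

It remains to bound the last term of \eqref{eq:mainrem}. Implied constants may now depend on $p,\pi,\epsilon$. Fix $x,y,e$, and write $U=U^e_{xy}$ and $w_i=z_i(x,y)^e-1$. Taylor's formula gives
$$w_i=e(1-\epsilon)(f_i(y)-f_i(x))+O(\|f_i-1\|_\infty^2).$$
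Pinsker's inequality gives $\sum_i\|f_i-1\|^2_\infty=O(\mathcal D)$. Also $\sum_if_i(x)=n$ for each $x$, so the linear terms cancel in $\sum_i w_i$. Thus
$$V:=\sum_iw_i^2=O(\mathcal D),\qquad \bar U:=\bar\pi_x\sum_iw_i=O(\mathcal D).$$
If $V=0$, then $U=0$. Otherwise, under $\bar\pi^{\otimes n}$ the variable $U$ has mean $\bar U$, and Hoeffding's inequality gives $\bE\exp((U-\bar U)^2/V)\le2$. The variational formula for relative entropy and \eqref{eq:smallent} yield
$$\bE_\nu U^2\le2\bar U^2+2V\big(D(\nu\|\bar\pi^{\otimes n})+\log2\big)=o(n\mathcal D).$$
By Cauchy--Schwarz, the last term of \eqref{eq:mainrem} is $o(\mathcal D)$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain $\lim\cE_p^\kappa(f)/\mathcal D\ge\alpha_p(\pi)\ge\beta$. This is again a contradiction.
\end{proof}

\subsection{Recursion on the number of sites}

We use the recursion of Lee and Yau \cite{LY98}; see also \cite{Sal21}. For $f$ of mean one, the chain rule gives
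$$\Ent_\mu(f)=\frac1n\sum_i\bE_\mu\Ent_\mu(f\mid\omega_i)+\frac{\mathcal D(f)}n .$$
Conditionally on $\omega_i=x$, the other sites form the multislice $\kappa-\mathbf e_x$, where $\mathbf e_x$ is the $x$-th unit vector. So the first term is at most
$$\frac1{2n}\sum_{j<l}\bE_\mu\Big[m\big(f(\omega),f(\omega^{jl})\big)\,\frac1{n-1}\sum_{i\ne j,l}\tau(\kappa-\mathbf e_{\omega_i})\Big].$$
Only pairs with $\omega_j\ne\omega_l$ contribute. Choose the pair of distinct colors $y,y'$ that maximizes the inner sum. Let $\kappa'=\kappa-\mathbf e_x$ with probability $(\kappa-\mathbf e_y-\mathbf e_{y'})_x/(n-2)$. For $n\ge3$ we obtain
\begin{equation}\label{eq:rec}
(n-1)\,\tau(\kappa)\le(n-2)\,\bE\,\tau(\kappa')+C(\kappa).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Lemma~\ref{lem:beta} and \eqref{eq:alpha}, it remains to show that $\limsup\tau(\kappa)\le1/\beta$. Fix a neighborhood of $\pi$ on which $\tau\le A$, and fix $\epsilon\in(0,1)$. By Proposition~\ref{prop:marg}, there is a closed ball $B$ around $\pi$, inside the interior of that neighborhood, such that $C\le1/\beta+\epsilon$ for all sufficiently large multislices with proportions in $B$.

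Iterate $\kappa\mapsto\kappa'$ until the number of sites is $\lceil\epsilon n\rceil$ or the proportions leave $B$. At size $N$, the proportions change by $O(1/N)$, and the conditional mean of the change is
$$\frac{\mathbf e_y+\mathbf e_{y'}-2\kappa/N}{(N-1)(N-2)}=O(N^{-2}).$$
The total drift and the total variance are thus $O(1/(\epsilon n))$. By Doob's inequality, the probability of leaving $B$ is $o(1)$. For large $n$ we still have $\tau\le A$ at the stopping time. Iterating \eqref{eq:rec} gives
$$(n-1)\,\tau(\kappa)\le n(1/\beta+\epsilon)+An(\epsilon+o(1)).$$
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{The Bernoulli--Laplace model}\label{sec:BL}

Write $h$ for the binary entropy function. We first compute the mean-field constant, and then treat vanishing densities.

\begin{lemma}\label{lem:two}
For $\pi=(\theta,1-\theta)$, we have $\beta_2(\pi)=\theta(1-\theta)/h(\theta)$.
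\end{lemma}

\begin{proof}
Let $P=(X,1-X)$ with $\bE X=\theta$, and put $c=\bE\sqrt{X(1-X)}\le\sqrt{\theta(1-\theta)}$. Then
$$\tfrac12\bE d_2(P,P')=\theta(1-\theta)-c^2,\qquad \bE D(P\|\pi)=h(\theta)-\bE h(X).$$
Write $h(x)=H(v)$ with $v=\sqrt{x(1-x)}$, and set $|1-2x|=\tanh t$. Differentiation gives
$$\frac{dH}{dv}=\frac{2t}{\sinh t},\qquad\frac{dH}{d(v^2)}=\frac{2t}{\tanh t}.$$
Since $t$ decreases as $v$ increases, $H$ is convex in $v$ and concave in $v^2$. As $H(0)=0$,
$$\bE h(X)\ge H(c)\ge\frac{c^2\,h(\theta)}{\theta(1-\theta)} .$$
This gives the lower bound on $\beta_2$. Equality holds for $X\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
For each $p>1$, $\alpha_p[\ell,n-\ell]\log(n/\ell)\to1$ as $\ell/n\to0$.
\end{lemma}

\begin{proof}
The upper bound follows from $\alpha_p[\ell,n-\ell]\le\gamma_p(\ell/n)$ and Proposition~\ref{prop:small}.

For the lower bound we first estimate $C(\ell,n-\ell)$ for any $\theta=\ell/n\le1/2$. With $f_i=\nu_i/\bar\pi$ we have $D(\nu_i\|\bar\pi)=\theta(1-\theta)K_\theta(f_i(1),f_i(2))$. Couple the two conditional laws of $\mu$ given $\omega_i$ by exchanging site $i$ with a uniformly chosen site of the other color. Since $K_\theta$ is jointly convex,
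$$D(\nu_i\|\bar\pi)\le\frac1n\sum_j\bE_\mu\big[\one\{\omega_i=1,\omega_j=2\}\,K_\theta(f(\omega),f(\omega^{ij}))\big].$$
Summing over $i$ and symmetrizing gives
$$C(\ell,n-\ell)\le\sup_{a>b}\frac{K_\theta(a,b)+K_\theta(b,a)}{m_p(a,b)} .$$
For $a>b$ we have $K_\theta(a,b)\le m_p(a,b)/\gamma_p(\theta)$. By \eqref{eq:Kbounds},
$$K_\theta(b,a)\le2\big(b\log(b/a)-b+a\big)=O_p(m_p(a,b)).$$
So \eqref{eq:gamma} gives $C(\ell,n-\ell)\le(1+\epsilon)\log(n/\ell)+O_{p,\epsilon}(1)$.

Now iterate \eqref{eq:rec} down to two sites, where $\tau(1,1)\le C(1,1)$. We get
$$(n-1)\,\tau(\ell,n-\ell)\le\sum_{N=2}^n\bE\,C(R_N,N-R_N).$$
Here $R_N-1$ counts the marked items in a sample of $N-2$ drawn without replacement from $n-2$ items, of which $\ell-1$ are marked. By Vandermonde's identity,
$$\bE\frac1{R_N}\le\frac{\binom{n-1}{N-1}}{\ell\binom{n-2}{N-2}}=\frac{n-1}{\ell(N-1)} .$$
Jensen's inequality gives $\bE\log(N/R_N)\le\log(2n/\ell)$. In the same way, $\bE\log(N/(N-R_N))\le\log4$. Hence $\tau(\ell,n-\ell)\le(1+\epsilon)\log(n/\ell)+O_{p,\epsilon}(1)$.
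\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
By compactness it suffices to consider sequences with $\ell/n\to\theta\in[0,1/2]$.

If $\theta>0$, use Theorem~\ref{thm:multi}, continuity of $\gamma_1$, Lemma~\ref{lem:two}, and $\log\binom n\ell=nh(\theta)+o(n)$.

If $\theta=0$, then $\log\binom n\ell=\ell(\log(n/\ell)+O(1))$, so the assertion for $p=2$ is Lemma~\ref{lem:sparse}. For $p=1$, we have $1\le\alpha_1[\ell,n-\ell]\le\gamma_1(\ell/n)$, where the lower bound is from \cite{EMT15}. The right side tends to $1$ by Proposition~\ref{prop:small}.
\end{proof}

\begin{thebibliography}{MFW16}
\bibitem[BC24]{BC24} A.~Bristiel and P.~Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60, 2024.
\bibitem[BDR20]{BDR20} S.~Beigi, N.~Datta and C.~Rouz\'e. Quantum reverse hypercontractivity: its tensorization and application to strong converses. \emph{Comm. Math. Phys.} 376, 2020.
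\bibitem[BLM03]{BLM03} S.~Boucheron, G.~Lugosi and P.~Massart. Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31, 2003.
\bibitem[BT06]{BT06} S.~Bobkov and P.~Tetali. Modified logarithmic Sobolev inequalities in discrete settings. \emph{J. Theoret. Probab.} 19, 2006.
\bibitem[DSC96]{DSC96} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.
\bibitem[EMT15]{EMT15} M.~Erbar, J.~Maas and P.~Tetali. Discrete Ricci curvature bounds for Bernoulli--Laplace and random transposition models. \emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.
\bibitem[Fan26]{Fan26} K.~Fang. Entanglement cost of quantum depolarization. arXiv:2610.00187, 2026.
\bibitem[FK09]{FK09} M.~Formentin and C.~K\"ulske. On the purity of the free boundary condition Potts measure on random trees. \emph{Stochastic Process. Appl.} 119, 2009.
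\bibitem[Goe04]{Goe04} S.~Goel. Modified logarithmic Sobolev inequalities for some models of random walk. \emph{Stochastic Process. Appl.} 114, 2004.
\bibitem[GP23]{GP23} Y.~Gu and Y.~Polyanskiy. Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems. \emph{Comm. Math. Phys.} 404, 2023. arXiv:2005.05444.
\bibitem[GQ03]{GQ03} F.~Gao and J.~Quastel. Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. \emph{Ann. Appl. Probab.} 13, 2003.
\bibitem[HT01]{HT01} P.~Harremo\"es and F.~Tops{\o}e. Inequalities between entropy and index of coincidence derived from information diagrams. \emph{IEEE Trans. Inform. Theory} 47, 2001.
\bibitem[KN63]{KN63} S.~Karlin and A.~Novikoff. Generalized convex inequalities. \emph{Pacific J. Math.} 13, 1963.
\bibitem[LY98]{LY98} T.-Y.~Lee and H.-T.~Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.
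\bibitem[MFW16]{MFW16} A.~M\"uller-Hermes, D.~Stilck Fran\c ca and M.~M.~Wolf. Relative entropy convergence for depolarizing channels. \emph{J. Math. Phys.} 57, 2016.
\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem[MOS13]{MOS13} E.~Mossel, K.~Oleszkiewicz and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem[PS19]{PS19} Y.~Polyanskiy and A.~Samorodnitsky. Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube. \emph{J. Funct. Anal.} 277, 2019.
\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[Sal21]{Sal21} J.~Salez. A sharp log-Sobolev inequality for the multislice. \emph{Ann. H. Lebesgue} 4, 2021.
\bibitem[Vol26]{Vol26} O.~Volkov. A sharp entropy inequality for the Potts channel: KL contraction for lazy random walks on complete bipartite graphs. arXiv:2612.06365, 2026.
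\bibitem[Wol07]{Wol07} P.~Wolff. Hypercontractivity of simple random variables. \emph{Studia Math.} 180, 2007.
\end{thebibliography}
\end{document}
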